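\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Decomposing Hecke modules via congruences]{Decomposing Hecke modules of cubic prime level in characteristic two via congruences modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipnowski and Schaeffer conjecture that each Atkin--Lehner eigenspace of weight $2$ and prime level is asymptotically simple as a Hecke module. We study the analogous question over $\FF_q(t)$, for prime levels $\nn$ of degree $3$ and $q$ a growing power of $4$.

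Here asymptotic simplicity fails along every sequence of levels. The $q$-dimensional space of cusp forms is a single Atkin--Lehner eigenspace, but one Hecke operator satisfies $T^2=q$ and cuts it into two parts of essentially equal size. For infinitely many $q$ we then find levels at which both parts are simple. At these levels $J_0(\nn)$ has exactly two simple factors, each of dimension $q/2$, and the two Hecke fields have no subfields other than themselves and $\QQ$.

The proof uses a congruence modulo $4$ that relates the Hecke algebra to a rank $2$ Drinfeld module over $\FF_q$. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maeda's conjecture and asymptotic simplicity}

Maeda's conjecture \cite{HM} and its variants assert that a space of cusp forms splits over $\QQ$ only when some structure forces it to. In weight $2$ and prime level $N$, the known structure is the Atkin--Lehner involution. Lipnowski and Schaeffer \cite{LS} conjecture that its two eigenspaces are \emph{asymptotically simple}: each contains a simple Hecke submodule whose share of the dimension tends to $1$ as $N\to\infty$.

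The known lower bounds for the largest simple submodule are far smaller than this. Serre \cite{Serre} proved that its dimension is unbounded, and Royer \cite{Royer} and Murty--Sinha \cite{MS} obtained the order $\sqrt{\log\log N}$. The order $\log\log N$ was reached in \cite{LS} for primes $N\equiv7\bmod 8$, and by Bettin--Perret-Gentil--Radziwi\l\l\ \cite{BPR} for all primes. Eisenstein congruences give the order $\log N$ for a positive proportion of primes \cite{BM}.

The same question can be asked over $F=\FF_q(t)$. For a monic irreducible $\nn\in\FF_q[t]$, let $S(\nn)$ be the $\QQ$-vector space of cuspidal harmonic cochains for $\Gamma_0(\nn)$. This is the counterpart of $S_2(\Gamma_0(N);\QQ)$. Its Hecke eigenvalues are totally real algebraic integers, and its simple Hecke submodules correspond to the simple isogeny factors of the Drinfeld modular Jacobian $J_0(\nn)$ \cite{GR}.

The first nonzero case is $\deg\nn=3$, where $\dim S(\nn)=q$. The Atkin--Lehner involution is then $-1$ on the whole space, so one might expect $S(\nn)$ to be asymptotically simple as $q\to\infty$. These forms correspond to rank $2$ local systems on $\PP^1$ with four unipotent singularities. For four rational singular points, Kontsevich \cite{Kont} found numerically that the Atkin--Lehner eigenspaces are usually single Galois orbits. Lam \cite{Lam} placed this in the context of Maeda's conjecture and obtained finiteness results for such local systems with trace field of bounded degree.

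\subsection{Main results and methods}

Throughout, $q=2^f$ with $f\ge2$, and $\nn$ is a monic irreducible cubic. For $x\in\FF_q$ we write $T_x$ for the Hecke operator at the prime $t-x$. Since the characteristic is $2$, the derivative of $\nn$ equals $(t-x_0)^2$ for a unique $x_0\in\FF_q$.

\begin{thm}\label{split}
We have $T_{x_0}^2=q$ on $S(\nn)$. If $f$ is even, the eigenspaces $S(\nn)_\pm=\ker(T_{x_0}\mp\sqrt q)$ give a decomposition of rational Hecke modules
\[S(\nn)=S(\nn)_+\oplus S(\nn)_-.\]
Both summands have dimension $q/2$, unless $\nn-(t-x_0)^3$ is constant, in which case $\dim S(\nn)_\pm=(q\mp\sqrt q)/2$.
\end{thm}

So when $q$ is a power of $4$, no sequence of cubic prime levels is asymptotically simple. Our main theorem gives conditions under which there is no further splitting.

The substitution $t\mapsto t+x_0$ followed by a scaling brings $\nn$ to the form $t^3+gt^2+e$, with $g\in\{0,1\}$ and $x_0=0$. This does not change the decomposition of $S(\nn)$. Of the $(q^3-q)/3$ cubic primes, at most $q^2$ have $g=0$. For $e\in\FF_q^\times$ consider the $\FF_2$-linear map
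\[\Phi=\Phi_e:\FF_q\to\FF_q,\qquad \Phi(\xi)=\xi^2+e\xi^4.\]
Let $\Tr:\FF_q\to\FF_2$ be the trace, and let $\nu(e)$ be the dimension of the $\FF_2$-span of the linear forms $\Tr\circ\Phi^j$ for $j\ge0$.

\begin{thm}\label{main}
Let $\nn=t^3+t^2+e$ be irreducible.
\begin{itemize}
\item[a.] In the Hecke field of any eigenform of level $\nn$, every prime above $2$ has ramification index divisible by $2^{\nu(e)}$.
\item[b.] If $f$ is even and $\nu(e)=f-1$, then $S(\nn)_+$ and $S(\nn)_-$ are simple Hecke modules. Their Hecke fields $K_\pm$ have degree $q/2$ and are totally ramified at $2$.
\item[c.] Suppose that $f\ge4$ is even and that $\Phi$ has characteristic polynomial $Y\cdot P(Y)$, with $P$ irreducible over $\FF_2$. Then $\nu(e)=f-1$, and $\Gal(\overline\QQ/\QQ)$ acts primitively on the eigenforms in each of $S(\nn)_\pm$. Moreover, for every $x\ne0$, the characteristic polynomial of $T_x$ on each of $S(\nn)_\pm$ is irreducible over $\QQ$.
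\end{itemize}
\end{thm}

\begin{thm}\label{family}
Let $f=3\cdot7^j+1$ with $j\ge0$. Then there is an $e\in\FF_q^\times$ such that $t^3+t^2+e$ is irreducible and the hypotheses of Theorem \ref{main}(c) hold.
\end{thm}

The proofs are in \S\S\ref{table}--\ref{levels}. They start from Gekeler's description of the Hecke operators in cubic level \cite{Gek85}. Put $y_\xi=T_{1/\xi}-1$. We show that, up to $2$-adically small errors, $y_\xi$ is additive in $\xi$ and
\[y_\xi^2\approx2\bigl(\Tr(e\xi^4)+y_{\Phi(\xi)}\bigr).\]
Along a suitable orbit of $\Phi$, this forces eigenvalues of valuations $\frac12,\frac34,\frac78,\dots$, which proves (a) and (b). Comparing the same relation at two eigenforms determines the action of the decomposition group at $2$, which proves (c).

As in \cite{LS}, then, a large Hecke field is detected at the prime $2$. There it is detected by a residue degree and here by a ramification index. Over $\QQ$, ramification of Hecke algebras at Eisenstein primes above $2$ was studied by Calegari and Emerton \cite{CE}.

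\begin{rem}
Our results concern function fields with growing constant field. They do not settle the conjectures of \cite{LS} over $\QQ$. We also prove less than the Galois-theoretic half of Maeda's conjecture would predict: the Galois groups in (c) are shown to be primitive, but not to be full symmetric groups.
\end{rem}

\subsection{Bounds at almost all levels}

Part (a) also bounds the \emph{smallest} simple submodule from below at a typical level.

\begin{cor}\label{almostall}
Let $0<\delta<\frac13$. For all but at most $2q^{3-3\delta}$ cubic primes $\nn$, every simple Hecke submodule of $S(\nn)$ has dimension greater than $q^{1/3-\delta}$.
\end{cor}

\begin{proof}
We adapt the usual count of parameters at which a point has small order. Define polynomials in fractional powers of a variable $E$ by
\[b_0=1,\qquad b_{j+1}=b_j^{1/2}+(Eb_j)^{1/4}.\]
By induction, $b_j\in\FF_2[E^{1/4^j}]$ has degree $(1-4^{-j})/3$, and $\Tr(\Phi_e^j\xi)=\Tr(b_j(e)\xi)$.

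If $\nu(e)\le s$, then $e$ is a zero of one of the $2^{s+1}-1$ nonempty subsums of $b_0,\dots,b_s$. The degrees of the $b_j$ are distinct, so the $4^s$-th power of such a sum is a nonzero polynomial of degree less than $4^s/3$. Hence at most $8^s$ values of $e$ have $\nu(e)\le s$. Take $s=\lfloor(\frac13-\delta)f\rfloor$. Each $e$ accounts for at most $q^2$ cubic primes, and at most $q^2$ more have $g=0$. Apply Theorem \ref{main}(a) to the others.
\end{proof}

\section{Consequences for the structure of $J_0(\nn)$}

\begin{prop}
The Jacobian $J_0(\nn)$ has supersingular reduction at $t=x_0$. Under the hypotheses of Theorem \ref{main}(b), and in particular at the levels of Theorem \ref{family}, it is isogenous over $F$ to $A_+\times A_-$, where $A_\pm$ is simple of dimension $q/2$ and $\End_F(A_\pm)\otimes\QQ=K_\pm$.
\end{prop}

\begin{proof}
Let $\ell$ be an odd prime. By Drinfeld's reciprocity law (see \cite{GR}), the $\ell$-adic Tate module of $J_0(\nn)$ splits over $\overline\QQ_\ell$ into pairwise non-isomorphic irreducible representations of dimension $2$, one for each eigenform. On the piece where $T_x$ acts by $a_x$, Frobenius at $t=x$ has characteristic polynomial $X^2-a_xX+q$. For $x=x_0$ we have $a_x=\pm\sqrt q$, so the roots are $\sqrt q$ times roots of unity. This proves the first claim.

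The decomposition $K_+\times K_-$ of the rational Hecke algebra gives factors $A_\pm$ of dimension $q/2$, with $K_\pm\subseteq\End_F(A_\pm)\otimes\QQ$. The commutant of the Galois action on the Tate module of $A_\pm$ has dimension $q/2$, so this inclusion is an equality. An abelian variety whose endomorphism algebra is a field is simple.
\end{proof}

\section{The Hecke algebra in cubic level}\label{table}

\subsection{Harmonic cochains}

Let $\pi=1/t$ and $\OO=\FF_q[[\pi]]$. We regard a harmonic cochain for $\Gamma_0(\nn)$ as a $\Gamma_0(\nn)$-invariant, finitely additive measure $\mu$ of total mass zero on $\PP^1(\FF_q((\pi)))$. We use three standard facts; see \cite{Gek85}, \cite{GR} and \cite{PW}.

\begin{itemize}
\item[i.] The space $S(\nn)\otimes\overline\QQ$ has a basis of Hecke eigenforms with distinct systems of eigenvalues, and these are eigenvectors of the Atkin--Lehner involution $y\mapsto1/(\nn y)$. We have $T_{(t-x)(t-y)}=T_xT_y$ for $x\ne y$, and $T_{(t-x)^2}=T_x^2-q$.
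\item[ii.] A suitably normalized eigenform with eigenvalues $a(m)$ has the Fourier expansion
\[\mu(u+\pi^k\OO)=q^{2-k}\sum_{\substack{m\text{ monic}\\ \deg m\le k-2}}a(m)\,\theta(mu).\]
Here $\theta(y)=q-1$ if the coefficient of $\pi$ in $y$ is zero, and $\theta(y)=-1$ otherwise.
\item[iii.] We have $\dim S(\nn)=q$, and a cusp form is determined by its values on the $q$ discs $\pi+x\pi^2+\pi^3\OO$ with $x\in\FF_q$ \cite[\S4]{PW}.
\end{itemize}

Write $\PP^1=\FF_q\cup\{\infty\}$, and set $T_\infty=1$. The next proposition is a form of Gekeler's explicit Hecke matrices \cite{Gek85}. A similar formula for four rational points appears in \cite{Kont}. We include a proof.

\begin{prop}\label{product}
The Atkin--Lehner involution is $-1$ on $S(\nn)$. The operators $T_x$ with $x\in\FF_q$ are linearly independent, and
\begin{equation}\label{sum}\sum_{z\in\PP^1}T_z=0.\end{equation}
For a monic quadratic $\mm$, let $z_\mm:\PP^1\to\PP^1$ be the map given by the rational function $t-\nn/\mm$. Then
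\begin{equation}\label{quad}T_\mm=-\sum_{\beta\in\PP^1}T_{z_\mm(\beta)}.\end{equation}
\end{prop}

\begin{proof}
Put $\ell_z=t-z$ for $z\in\FF_q$ and $\ell_\infty=1$. Let $\mu$ be a normalized eigenform with Atkin--Lehner sign $w$, and put $a_z=a(\ell_z)$.

The involution carries $\pi^k\OO$ to the complement of $\pi^{4-k}\OO$, so
\[w\mu(\pi^k\OO)=-\mu(\pi^{4-k}\OO).\]
Since $\mu(\pi^2\OO)=q-1$, we get $w=-1$. Since $\mu(\pi\OO)=0$, we get $\mu(\pi^3\OO)=0$, which is \eqref{sum}. Now (ii) gives $\mu(\pi+x\pi^2+\pi^3\OO)=a_x$. By (iii), the $q\times q$ matrix of eigenvalues $a_x$ is invertible, so the $T_x$ are independent.

Let $U\subset\FF_q[t]/\nn$ be the span of $1$ and $t$. For a polynomial $r$, the coefficient of $\pi$ in $r/\nn$ vanishes exactly when $r\bmod\nn$ lies in $U$. Suppose that $rr'=1+b\nn$. The matrix
$\left(\begin{smallmatrix}r'&b\\ \nn&r\end{smallmatrix}\right)\in\Gamma_0(\nn)$
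sends $r/\nn+y$ to $r'/\nn+1/(\nn^2y)$. It therefore carries $r/\nn+\pi^4\OO$ to the complement of $r'/\nn+\pi^3\OO$. By (ii) and \eqref{sum},
\begin{equation}\label{radon}
\frac1q\sum_{mr\in U}a(m)-\frac{\Sigma}{q^2}=-\sum_{\ell_zr'\in U}a_z,
\end{equation}
where $m$ runs over monic polynomials of degree at most $2$, and $\Sigma$ is the sum of $a(m)$ over all of them. Taking $r=r'=1$ shows that $\Sigma=0$.

These polynomials $m$ are the points of the projective plane $\PP(\FF_q[t]/\nn)$. Take $r\equiv\ell_\beta/\mm\bmod\nn$. As $\beta$ runs over $\PP^1$, the conditions $mr\in U$ define the $q+1$ lines through $\mm$. So the left sides of \eqref{radon} add up to $(\Sigma+qa(\mm))/q=a(\mm)$.

It remains to show that $z=z_\mm(\beta)$ is the unique solution of $\ell_z\mm\in\ell_\beta U$. There are three cases.
\begin{itemize}
\item If $\beta$ is a root of $\mm$, then $z=\infty$ and $\ell_\beta$ divides $\mm$.
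\item If $\beta\in\FF_q$ is not a root of $\mm$, then $(t-z)\mm-\nn$ has degree at most $2$ and vanishes at $\beta$.
\item If $\beta=\infty$, then $(t-z)\mm-\nn$ has degree at most $1$.
\end{itemize}
In each case $z$ is a solution. A second solution would give $r'U=U$. This is impossible, because $r'=\mm/\ell_\beta$ is not in $\FF_q$ and so generates the cubic field $\FF_q[t]/\nn$.
\end{proof}

By the proposition, the $\ZZ$-span $\TT$ of the $T_x$ is a ring containing $1$. It has rank $q$, so $\TT\otimes\QQ$ is the whole rational Hecke algebra.

\subsection{The splitting}

Normalize $\nn=t^3+gt^2+e$. For $x,y,z\in\FF_q$, let $Q(x,y,z)$ be the number of $\beta\in\PP^1$ with $z_\mm(\beta)=z$, where $\mm=(t-x)(t-y)$. This is the number of zeros in $\PP^1$ of
\begin{equation}\label{form}
(x+y+z+g)\beta^2+(xy+yz+zx)\beta+(xyz+e),
\end{equation}
viewed as a binary quadratic form. The form is nonzero because $\nn$ is irreducible. So $Q=1$ if $xy+yz+zx=0$, and $Q\in\{0,2\}$ otherwise. In the second case, writing the form as $a\beta^2+b\beta+c$, we have $Q=1+(-1)^{\Tr(ac/b^2)}$.

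The poles of $z_\mm$ are the roots of $\mm$, so \eqref{sum} and \eqref{quad} give
\begin{align}
T_xT_y&=\sum_{z\in\FF_q}\bigl(2-Q(x,y,z)\bigr)T_z\qquad(x\ne y),\label{xy}\\
T_x^2&=q-1-\sum_{z\in\FF_q}Q(x,x,z)\,T_z.\label{xx}
\end{align}

\begin{proof}[Proof of Theorem \ref{split}]
We have $Q(0,0,z)=1$ for every $z$, so \eqref{xx} and \eqref{sum} give $T_0^2=q$.

The trace of $T_0$ on $S(\nn)$ equals its trace on $\TT\otimes\QQ$, which we compute in the basis $\{T_y\}$. Since $T_0^2=-q\sum_{z\in\FF_q}T_z$, the element $T_0$ contributes $-q$. By \eqref{xy}, each $T_y$ with $y\neq0$ contributes
\[2-Q(0,y,y)=1-(-1)^{\Tr(ge/y^4)}.\]
The total is $0$ if $g=1$ and $-q$ if $g=0$. This gives the stated dimensions.
\end{proof}

\section{Detecting simple Hecke modules via congruences modulo $4$}

In this section $\nn=t^3+t^2+e$. For $\xi\in\FF_q$ put
\[y_\xi=T_{1/\xi}-1,\qquad\varepsilon(\xi)=\Tr(e\xi^4),\]
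so that $y_0=0$. In formulas in $\TT$, we read $\varepsilon(\xi)$ as the integer $0$ or $1$. By \eqref{sum}, the elements $1$ and $y_\xi$ span $\TT$. Let $I$ be the ideal generated by the $y_\xi$, and let $\fa=2\TT+I^2$.

For $\xi\ne0$ we have $\xi+\Phi\xi=\xi^4\nn(1/\xi)\ne0$, so $1+\Phi$ is invertible. Since $\Tr(\xi+\xi^2)=0$, we also have $\varepsilon=\Tr\circ(1+\Phi)$. Hence the forms $\varepsilon\circ\Phi^j$ span a space of dimension $\nu(e)$.

\subsection{The congruence}

\begin{prop}\label{congruence}
For all $\xi,\eta\in\FF_q$ we have $y_\xi^2\in2\TT$, and
\begin{equation}\label{key}
y_{\xi+\eta}\equiv y_\xi+y_\eta,\qquad \tfrac12y_\xi^2\equiv\varepsilon(\xi)+y_{\Phi\xi}\pmod\fa.
\end{equation}
\end{prop}

\begin{proof}
The first congruence is clear if $\xi\eta=0$ or $\xi=\eta$. Otherwise $Q(1/\xi,1/\eta,z)$ is odd only for $z=1/(\xi+\eta)$. By \eqref{xy},
\[(1+y_\xi)(1+y_\eta)\equiv1+y_{\xi+\eta}\pmod{2\TT},\]
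and the first congruence follows.

For the second we may assume $\xi\ne0$. Put $x=1/\xi$ and $c=\xi+\Phi\xi\neq0$. By \eqref{form}, $Q(x,x,z)$ is $2$ or $0$ according as
\[\Tr\frac{(z+1)(x^2z+e)}{x^4}=\Tr(\xi^2z^2+\xi^2z+e\xi^4z+e\xi^4)=\Tr(cz)+\varepsilon(\xi)\]
is $0$ or $1$. Let $B=\sum_{\Tr(cz)=1}T_z$. By \eqref{sum}, the complementary sum over $\Tr(cz)=0$ is $-1-B$. So \eqref{xx} becomes
\[T_x^2=q+(-1)^{\varepsilon(\xi)}(1+2B).\]
Since $y_\xi^2=T_x^2-1-2y_\xi$, we obtain
\[\tfrac12y_\xi^2=\tfrac q2-\varepsilon(\xi)+(-1)^{\varepsilon(\xi)}B-y_\xi\in\TT.\]
The sum $B$ has $q/2$ terms, an even number. In $\FF_q$ we have
\[\sum_{\Tr(cz)=1}\frac1z=\sum_{z\ne0}\frac{\Tr(cz)}z=\sum_{i=0}^{f-1}c^{2^i}\sum_{z\ne0}z^{2^i-1}=c.\]
The first congruence therefore gives $B\equiv y_c\pmod\fa$. Hence $\frac12y_\xi^2\equiv\varepsilon(\xi)+y_{c+\xi}\pmod \fa$, and $c+\xi=\Phi\xi$.
\end{proof}

Fix any embedding $\overline\QQ\to\overline\QQ_2$, and regard eigenforms as ring homomorphisms $\varphi:\TT\to\overline\ZZ_2$. Normalize the valuation by $v(2)=1$. Since $y_\xi^2\in2\TT$,
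\begin{equation}\label{small}
v\ge\tfrac12\ \text{ on }\varphi(I),\qquad v\ge1\ \text{ on }\varphi(\fa).
\end{equation}

\subsection{Ramification}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Put $\nu=\nu(e)$. The first $\nu$ of the forms $\varepsilon\circ\Phi^j$ are linearly independent, so we may choose $\xi$ with
\begin{equation}\label{choice}
\varepsilon(\Phi^j\xi)=0\quad(0\le j<\nu-1),\qquad\varepsilon(\Phi^{\nu-1}\xi)=1.
\end{equation}
Let $\varphi$ be an eigenform, and put $v_j=v(\varphi(y_{\Phi^j\xi}))$. By \eqref{key} and \eqref{small}, $\frac12\varphi(y_{\Phi^{\nu-1}\xi})^2$ is a unit, so $v_{\nu-1}=\frac12$. If $j<\nu-1$ and $v_{j+1}<1$, the same formulas give $2v_j-1=v_{j+1}$. By descending induction,
\begin{equation}\label{value}v(\varphi(y_\xi))=1-2^{-\nu}.\end{equation}
The embedding was arbitrary, so (a) follows.

In the situation of (b), every Galois orbit of eigenforms has at least $2^{f-1}=q/2$ elements by (a). Theorem \ref{split} says that each of $S(\nn)_\pm$ has dimension $q/2$. So each is a single orbit, and $2$ is totally ramified in its Hecke field.
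\end{proof}

\subsection{The Galois action}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Put $m=f-1\ge3$ and $n=2^m$. We have $\FF_q=\ker\Phi\oplus W$, where $W=\Phi(\FF_q)$ is a simple $\FF_2[\Phi]$-module of dimension $m$ on which $\Phi$ is bijective.

\smallskip
\emph{Step 1: $\nu(e)=m$.} The squaring map $\tau$ on $\FF_q$ has characteristic polynomial $Y^f+1$, which is a square. The characteristic polynomial of $\tau+\tau^2$ is then a square too, so $e\ne1$. Hence $\Tr(\Phi\xi)=\Tr((1+e)\xi^4)$ is not identically zero, and neither is $\varepsilon\circ\Phi=\Tr\circ\Phi\circ(1+\Phi)$. Thus $\varepsilon$ is nonzero on $W$.

Since $W$ is simple, the forms $\varepsilon\circ\Phi^j$ with $0\le j<m$ are independent on $W$. So $\nu(e)\ge m$, and equality holds by (a) and Theorem \ref{split}. We may also choose an element $\xi_*\in W$ satisfying \eqref{choice}.

Let $X$ be the set of $n$ eigenforms in one of $S(\nn)_\pm$. By (b), the inertia subgroup $G_0$ of $\Gal(\overline\QQ_2/\QQ_2)$ acts transitively on $X$.

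\smallskip
\emph{Step 2: comparing two eigenforms.} For distinct $\varphi,\varphi'\in X$ put
\[\delta_\xi=\varphi'(y_\xi)-\varphi(y_\xi),\qquad d=\min_\xi v(\delta_\xi).\]
The values of $\varphi'-\varphi$ on $\TT$ have valuation at least $d$. By \eqref{small}, its values on $\fa$ have valuation at least $d+\frac12$. Also
\[\tfrac12\varphi'(y_\xi)^2-\tfrac12\varphi(y_\xi)^2=\tfrac12\delta_\xi^2+\delta_\xi\varphi(y_\xi).\]
So \eqref{key} gives, modulo elements of valuation at least $d+\frac12$,
\begin{equation}\label{difference}
\delta_{\xi+\eta}\equiv\delta_\xi+\delta_\eta,\qquad\tfrac12\delta_\xi^2\equiv\delta_{\Phi\xi}.
\end{equation}
Taking $\xi$ with $v(\delta_\xi)=d$ shows that $2d-1\ge d$, that is, $d\ge1$.

\smallskip
\emph{Step 3: $d=1$ for some pair.} Suppose that $d>1$ for every pair. Given a pair, let $d_W=\min_{\xi\in W}v(\delta_\xi)$. If $d_W$ is finite, choose $\xi\in W$ with $v(\delta_{\Phi\xi})=d_W$. Then $v(\frac12\delta_\xi^2)\ge2d_W-1>d_W$, so \eqref{difference} forces $d_W\ge d+\frac12$. In all cases $v(\delta_{\xi_*})>\frac32$.

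By \eqref{value}, $\varpi_\varphi=2/\varphi(y_{\xi_*})$ is a uniformizer of the totally ramified extension of $\QQ_2$ of degree $n$ generated by $\varphi(\TT)$. Its other conjugates are the $\varpi_{\varphi'}$, and
\[v(\varpi_{\varphi'}-\varpi_\varphi)=1+v(\delta_{\xi_*})-2\bigl(1-\tfrac1n\bigr)>\tfrac12+\tfrac2n.\]
The different of this extension therefore has valuation greater than $(n-1)(\frac12+\frac2n)$. But the different of a totally ramified extension of degree $n$ has valuation at most $v(n)+(n-1)/n$ \cite[III, \S6]{LF}. Since $(n-1)/2>m=v(n)$ for $m\ge3$, this is a contradiction.

\smallskip
\emph{Step 4: primitivity.} Let $V$ be the group of additive maps $h:\FF_q\to\overline\FF_2$ satisfying $h(\Phi\xi)=h(\xi)^2$. Make it an $\FF_2[Y]$-module by $Yh=h^2=h\circ\Phi$. Every $h\in V$ vanishes on $\ker\Phi$, so $P(Y)$ kills $V$. Moreover, $h$ is determined by $h(\xi_*)$, which is a root of the additive polynomial $P(\tau)$ of degree $n$. Thus $V$ is a vector space of dimension at most $1$ over the field $\FF_2[Y]/(P)$ with $n$ elements.

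For $\varphi,\varphi'\in X$, let $h_{\varphi,\varphi'}(\xi)\in\overline\FF_2$ be the residue of $\delta_\xi/2$. By Step 2, $h_{\varphi,\varphi'}\in V$. Clearly
\[h_{\varphi,\varphi''}=h_{\varphi,\varphi'}+h_{\varphi',\varphi''},\qquad h_{\sigma\varphi,\sigma\varphi'}=h_{\varphi,\varphi'}\quad(\sigma\in G_0).\]
Fix $\varphi_0\in X$, and define $\iota:X\to V$ by $\iota(\varphi)=h_{\varphi_0,\varphi}$. Then
\[\iota(\sigma\varphi)=\iota(\varphi)+\iota(\sigma\varphi_0)\qquad(\sigma\in G_0).\]
As $G_0$ is transitive, $\iota(X)$ is a subgroup of $V$. It is nonzero by Step 3. Transitivity also provides a Frobenius element $\rho$ fixing $\varphi_0$, and $\iota(\rho\varphi)=\iota(\varphi)^2$. Hence $\iota(X)$ is a nonzero $\FF_2[Y]$-submodule of $V$. It follows that $|V|=n$ and that $\iota$ is a bijection.

Under $\iota$, the group $G_0$ acts by all translations of $V$, and $\rho$ acts by $Y$. A block of imprimitivity containing $0$ is a subgroup, because of the translations, and is stable under $Y$. So it is $\{0\}$ or $V$. The local Galois group thus acts primitively on $X$, and so does $\Gal(\overline\QQ/\QQ)$. Equivalently, the only proper subfield of $K_\pm$ is $\QQ$.

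\smallskip
\emph{Step 5: individual Hecke operators.} Let $x\ne0$. By Step 4, it suffices to show that $T_x$ is not a rational scalar on $S(\nn)_\pm$. If it were a scalar $\lambda$, we would have $(T_x-\lambda)(T_0\pm\sqrt q)=0$ in $\TT\otimes\QQ$. Then $T_0T_x$ would be a linear combination of $T_0$, $T_x$ and $1=-\sum_{z\in\FF_q}T_z$. By \eqref{xy}, $Q(0,x,z)$ would be constant for $z\ne0,x$.

However, $Q(0,x,0)=1$, we have $Q(0,x,z)\in\{0,2\}$ for $z\ne0$, and $\sum_zQ(0,x,z)=q-1$. So the value $2$ occurs $q/2-1$ times and the value $0$ occurs $q/2$ times. As $q\ge16$, this is a contradiction.
\end{proof}

\section{An infinite family of levels}\label{levels}

The map $\Phi_e$ defines a rank $2$ Drinfeld $\FF_2[Y]$-module over $\FF_q$ of characteristic $(Y)$. We use two results on such modules.

\begin{itemize}
\item (Drinfeld, Yu \cite{Yu}.) Suppose that $\alpha$ is integral over $\FF_2[Y]$ and generates a quadratic extension $L$ of $\FF_2(Y)$. Suppose that $L$ has only one place above $\infty$, that $|\alpha|_\infty^2=|Y^f|_\infty$, and that $\alpha$ vanishes at only one place of $L$, which lies above $(Y)$. Then $\alpha$ is the Frobenius of a rank $2$ Drinfeld module over $\FF_q$ of characteristic $(Y)$.
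\item (Gekeler \cite{Gek91}.) If the Frobenius of such a module has characteristic polynomial $C(X)\in\FF_2[Y][X]$, then the $\FF_2$-linear action of $Y$ on $\FF_q$ has characteristic polynomial $C(1)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{family}]
Put $k=7^j$, so that $f=3k+1$. The roots of
\[P(Y)=Y^{3k}+Y^k+1\]
have multiplicative order $7^{j+1}$, and $2$ has order $3k$ modulo $7^{j+1}$. So $P$ is irreducible. Let $\alpha$ be a root of
\[C(X)=X^2+aX+Y^f,\qquad a=Y^{k+1}+Y+1.\]
The substitution $X=Y^{f/2}+aZ$ turns $C(X)=0$ into
\[Z^2+Z=Y^{f/2}/a=Y^{(k-1)/2}+O(Y^{-1}).\]
Modulo elements of the form $Z^2+Z$ in $\FF_2((1/Y))$, the right side is $1$ or an odd positive power of $Y$. Neither is of that form. Hence $C$ is irreducible over $\FF_2((1/Y))$, which gives both conditions at $\infty$. The condition on zeros holds because $\alpha$ has norm $Y^f$ and $C\equiv X(X+1)\bmod Y$.

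We obtain a map $\xi\mapsto g_1\xi^2+g_2\xi^4$ on $\FF_q$, with $g_2\ne0$, whose characteristic polynomial is $C(1)=Y\cdot P(Y)$. It has a kernel, so $g_1\ne0$. Conjugating by multiplication by $g_1$ turns it into $\Phi_e$, with $e=g_2/g_1^3$. Finally $P(1)\ne0$, so $1+\Phi_e$ is invertible. This means that $t^3+t^2+e$ has no root in $\FF_q$, so it is irreducible.
\end{proof}

\begin{exam}
Let $q=16$, let $\zeta^4=\zeta+1$, and let $e=\zeta^7$. Under $\Phi$,
\[1\mapsto\zeta^9\mapsto\zeta^8\mapsto\zeta^3\mapsto\zeta^{12}=\zeta^8+\zeta^9.\]
The first four elements form a basis of $\FF_{16}$ over $\FF_2$, so the characteristic polynomial is $Y(Y^3+Y+1)$. Hence $J_0(t^3+t^2+\zeta^7)$ is isogenous to a product of two simple abelian varieties of dimension $8$. The next member of the family has $q=2^{22}$, and the two simple factors have dimension $2097152$.
\end{exam}

\end{document}
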